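\documentclass{amsart}

\usepackage{amsmath,amssymb,mathrsfs,enumerate}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Min}{\mathfrak{M}}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ph}{\varphi}
\newcommand{\sg}{\sigma}
\newcommand{\eps}{\mathrel{\varepsilon}}
\newcommand{\join}{\bigvee}
\newcommand{\meet}{\bigwedge}
\newcommand{\sub}{\subseteq}
\newcommand{\cv}{^{\smile}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Rel}{\operatorname{Re}}
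\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Degrees of canonicity and second-order logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The degree of canonicity of a variety of lattice-based algebras is the least number of generators of a free algebra whose canonical extension lies outside the variety. Goldblatt used degrees to define a Hanf number for canonical closure, but no uncountable degree was known. We determine all the degrees that occur in countable signatures. They are the finite cardinals and the least infinite cardinals satisfying $\Sigma^2_1$ sentences with a real parameter. Each is realised by a variety of modal algebras, and each infinite one by a locally finite variety of Heyting algebras. The Hanf number is therefore the L\"owenheim number for countable second-order theories. In particular, there is a finitely axiomatisable modal logic that is valid in its canonical frame over countably many variables but not in the one over $\aleph_1$ variables. This answers a question of Fine from 1975. We also show that some finitely axiomatisable canonical variety is not generated by any ultraproducts-closed class of frames.
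\end{abstract}

\maketitle

\section{A history of two questions}

J\'onsson and Tarski \cite{JT51} embedded each Boolean algebra with operators (BAO) $\B$ in a complete atomic one $\B^\sg$, its \emph{canonical extension}, and began the study of the equations that survive the passage from $\B$ to $\B^\sg$. Gehrke and Harding \cite{GH01} carried the construction over to bounded lattices with arbitrary additional operations. A variety that is closed under it is called \emph{canonical}.

If $\V$ is the variety of algebraic models of a modal logic, and $\LL_\ka(\V)$ is its free algebra on $\ka$ generators, then $\LL_\ka(\V)^\sg$ is the complex algebra of the logic's canonical frame over $\ka$ variables. Fine \cite{Fin75} proved that a logic determined by an elementary class of frames is valid in all of these canonical frames. The algebraic form of his theorem, due to Goldblatt \cite[Theorem 3.6.7]{Gol89}, says that
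\begin{enumerate}
\item[(1)] the complex algebras of an ultraproducts-closed class of relational structures generate a canonical variety.
\end{enumerate}
This has since been extended to the stable set lattices of polarities \cite{Gol18}, and to definable operators on those lattices \cite{Gol20}.

Fine left two questions. One was whether his theorem has a converse. Goldblatt, Hodkinson and Venema \cite{GHV04} showed that it does not, and asked whether there is a finitely axiomatisable counterexample \cite[Problem 4.2]{GHV04}. That problem is recorded as open in \cite{Tak26}. The other question was whether validity in the canonical frame over countably many variables implies validity in all the larger ones. Surendonk \cite{Sur96} studied maps between canonical frames of different sizes. Goldblatt and Hodkinson \cite{GH22} obtained a positive answer for several families, among them the logics of finite width, those of finite achronal width, and the linear temporal logics.

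The second question was given a quantitative form by Goldblatt in \cite[Section 4]{Gol18}. The \emph{degree of canonicity} $\ka_\V$ of a non-canonical variety $\V$ is the least $\ka$ with $\LL_\ka(\V)^\sg\notin\V$. For a collection $\Om$ of varieties, the supremum $\ka_\Om$ of their degrees acts as a Hanf number: it is the least $\ka$ such that any $\V\in\Om$ containing $\LL_\ka(\V)^\sg$ is canonical \cite[Theorem 4.2]{Gol18}. That theorem gives no estimate of $\ka_\Om$. The paper exhibits the degrees $0$, $1$, $3$ and $\om$, conjectures that all finite degrees occur, and observes that Fine's question asks whether a variety of modal algebras can have an uncountable degree.

Here we find all the degrees, and so evaluate the Hanf number. For countable signatures we prove the following.
\begin{enumerate}
\item[(2)] A cardinal is a degree iff it is finite or is the least infinite cardinal satisfying some $\Sigma^2_1$ sentence with a real parameter. The degrees of finitely axiomatisable varieties of finite signature are obtained by omitting the parameter. In both cases varieties of modal algebras realise all the values.
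\item[(3)] The Hanf number for varieties of modal algebras, of closure algebras, or of Heyting algebras is the L\"owenheim number for countable second-order theories. For finitely axiomatisable varieties of modal algebras it is the L\"owenheim number for second-order sentences.
\item[(4)] Canonicity of a modal equation is many-one equivalent to second-order validity, and the converse of (1) fails for some finitely axiomatisable variety of modal algebras.
\end{enumerate}
Thus $\aleph_1$ is a degree, and Fine's second question has a negative answer in ZFC. The least measurable cardinal is also a degree, if it exists.

The argument follows Fine in viewing the elements of $\A^\sg$ as subsets of a saturated model that are unions of types over $\A$. Its new ingredient is a dichotomy for such sets (Lemma \ref{dichotomy}). If one of them satisfies a certain comprehension axiom, then either it belongs to $\A$ already or it is no larger than $\A$. In the second case saturation codes all relations on the set, as in nonstandard analysis, so first-order statements about the codes express full second-order logic. An equation that forbids such a set to satisfy a given sentence is then preserved by canonical extension until the algebra is as large as a model of that sentence. Thomason \cite{Tho75} earlier reduced second-order logic to modal logic by a different route, which concerned consequence over Kripke frames.

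Section 2 reviews canonical extensions and realises the finite degrees. Section 3 shows that every degree has the form described in (2). Section 4 proves the dichotomy. It is applied to relation algebras in Section 5, and the result is transferred to modal algebras in Section 6. Section 7 gives a second construction, which yields locally finite varieties of closure algebras and Heyting algebras. Sections 8 and 9 deduce (2)--(4).

\section{Canonical extensions and finite degrees}

All signatures are countable and all lattices are bounded. Filters and ideals are non-empty but may be improper. The canonical extension of a lattice $\LL$ is a complete lattice $\LL^\sg$, with $\LL$ as a sublattice, that is characterised by two properties \cite{GH01}.
\begin{itemize}
\item \emph{Density}: each element is a join of elements $\meet F$ with $F$ a filter of $\LL$, and a meet of elements $\join I$ with $I$ an ideal of $\LL$.
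\item \emph{Compactness}: $\meet F\le\join I$ iff $F\cap I\ne\emptyset$.
\end{itemize}
An additional operation $f$ on $\LL$ is extended by putting
\begin{equation}\label{fsigma}
f^\sg(x_1,\dots,x_n)=\join\Big\{\meet f\big[\textstyle\prod_i(F_i\cap I_i)\big]:\meet F_i\le x_i\le\join I_i\text{ for all }i\Big\}.
\end{equation}
For Heyting implication we follow custom and use the order dual of this formula. The canonical extension of a Heyting algebra is then the algebra of up-sets of its poset of prime filters.

The operators of a BAO are taken to be normal, with constants counted as nullary operators. The complex algebra of a relational structure $F$ is written $F^+$. For a BAO $\B$ we identify $\B^\sg$ with $(\B_+)^+$. Here $\B_+$ is the set of ultrafilters of $\B$, on which each operator $f$ determines the relation
\[
R_f(u,u_1,\dots,u_n)\quad\text{iff}\quad f[u_1\times\dots\times u_n]\sub u.
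\]
An element $b\in\B$ is identified with $\{u:b\in u\}$. A homomorphism $h$ of BAO's extends to the homomorphism $h^\sg(Z)=\{v:h^{-1}v\in Z\}$. A \emph{modal algebra} is a BAO with one unary operator $\Diamond$, and $\Box$ abbreviates $-\Diamond-$.

Canonical extension preserves surjective homomorphisms of lattice-based algebras (\cite[3.3.12]{Vos10}; see \cite[Section 2]{Gol18}). For infinite $\mu$, call $\V$ \emph{$\mu$-canonical} if $\A^\sg\in\V$ for all $\A\in\V$ with $|\A|\le\mu$. Such an $\A$ is a homomorphic image of $\LL_\mu(\V)$, which has size $\mu$ when $\V$ is nontrivial. So $\V$ is $\mu$-canonical iff it contains $\LL_\mu(\V)^\sg$. Hence an uncountable $\ka$ is the degree of $\V$ iff it is the least infinite cardinal for which $\V$ is not $\ka$-canonical. If $\V$ is locally finite this applies to $\ka=\om$ as well, since a finite algebra is its own canonical extension.

The finitely axiomatisable logic S4.3Grz has degree $\om$, by a result of Fine \cite{Fin74} (see \cite[Section 4]{Gol18}). The next theorem confirms the conjecture of \cite{Gol18} about smaller degrees.

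\begin{theorem}\label{finite}
Every $n<\om$ is the degree of a finitely axiomatisable variety of modal algebras.
\end{theorem}

\begin{proof}
For $S\sub n$ let $x^S=\meet_{i\in S}x_i\land\meet_{i\in n-S}-x_i$. Define $\V$ by the canonical inequality $\Diamond\Diamond x\le\Diamond x$ together with
\begin{equation}\label{lob}
\meet_{S\sub n}\Diamond(\Box0\land x^S)\ \land\ \Box(\Box z\to z)\ \le\ \Box z.
\end{equation}
Suppose $\A\in\V$ has $k<n$ generators. The map $a\mapsto a\land\Box0$ is a Boolean homomorphism onto the interval below $\Box0$, and it sends each $\Diamond a$ to $0$. So that interval is a $k$-generated Boolean algebra. It is finite with at most $2^k$ atoms, and is unchanged in $\A^\sg$. Under any assignment in $\A^\sg$, one of the $2^n$ disjoint elements $\Box0\land x^S$ must then be $0$. Thus \eqref{lob} holds and $\A^\sg\in\V$.

Now take a frame consisting of dead ends $d_S$ for $S\sub n$ and the natural numbers, where each number sees all the $d_S$ and all smaller numbers. It is transitive and conversely well-founded, so it validates $\Box(\Box z\to z)\le\Box z$. Let $\A\in\V$ be the algebra generated by the $n$ sets $x_i=\{d_S:i\in S\}$. It contains $\{d_S\}=\Box0\land x^S$ and $\{m\}=\Box^{m+2}0-\Box^{m+1}0$, so it is the algebra of finite and cofinite sets. The frame $\A_+$ has one further point $\infty$, which sees every point, itself included. With $z$ the complement of $\{\infty\}$, inequality \eqref{lob} fails at $\infty$. Hence $\LL_n(\V)^\sg\notin\V$.
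\end{proof}

\section{Third-order descriptions of cardinals}

By a \emph{$\Sigma^2_1$ sentence} we mean an expression $\psi=\exists\cY\,\chi$ of the following kind. The variable $\cY$ ranges over sets of binary relations on the domain. The formula $\chi$ is built from atoms $x=y$, $R(x,y)$ and $\cY(R)$ by connectives, quantifiers over individuals and binary relations, and an additional quantifier $Q$. It has no free variable except $\cY$. Relative to a parameter $r\sub\om$, the formula $Qx\,\theta$ says that the number of $x$ satisfying $\theta$ is finite and belongs to $r$. If $Q$ does not occur then $\psi$ is \emph{pure}, and $r$ is irrelevant.

Only infinite domains will be considered. On these one can assert the existence of a pairing function, given by its two projections. One can then code relations of any arity, finite sequences of relations, and finitely many families of relations. One can also assert the existence of a copy of $(\om,<)$, on which $r$ is definable by means of $Q$. We use such codings freely.

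Let $m(\psi,r)$ be the least infinite cardinal in which $\psi$ holds relative to $r$, if there is one. Let $\Min$ be the set of all cardinals $m(\psi,r)$, and $\Min_0$ the set of those given by pure sentences. For example, $\Min_0$ contains $\aleph_0$, $\aleph_1$, $\aleph_2$, $2^{\aleph_0}$ and $\beth_\om$. It contains the least inaccessible and the least measurable cardinal if these exist.

\begin{theorem}\label{upper}
Let $\V$ be a variety of lattice-based algebras.
\begin{enumerate}[\rm(1)]
\item From a finite axiomatisation of $\V$ in a finite signature one can compute a pure sentence that holds in an infinite $\mu$ iff some $\A\in\V$ of size $\mu$ has $\A^\sg\notin\V$.
\item If $\ka_\V$ is infinite then it belongs to $\Min$. It belongs to $\Min_0$ if $\V$ is as in \textup{(1)}.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\A$ be an algebra on the domain. By density, any $x_1,\dots,x_k\in\A^\sg$ can be presented as $x_i=\join_{F\in\cG_i}\meet F$ for families $\cG_i$ of filters. We claim that for each term $t$, the conditions
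\[
\meet F\le t(\vec x)\qquad\text{and}\qquad t(\vec x)\le\join I
\]
on a filter $F$ and an ideal $I$ are second-order definable from $\A$ and the $\cG_i$.

Either condition is definable from the other. Indeed, by density and compactness, $\meet F\le x$ iff $F$ meets every $I$ with $x\le\join I$, and dually. We can therefore proceed by induction on $t$. For a variable, $x_i\le\join I$ iff $I$ meets every member of $\cG_i$. For $\land$ and $1$ use the first condition, and for $\lor$ and $0$ the second. By \eqref{fsigma}, $f^\sg(y_1,\dots,y_n)\le\join I$ iff, whenever $\meet F_i\le y_i\le\join I_i$ for all $i$, the filter generated by $f[\prod_i(F_i\cap I_i)]$ meets $I$. The dual clause handles Heyting implication. This proves the claim.

An equation $s=t$ fails in $\A^\sg$ iff there are families $\cG_i$ and a filter $F$ such that $\meet F$ is below just one of $s(\vec x)$ and $t(\vec x)$. For (1), we say that there is an algebra on the domain that satisfies the axioms, and that one of the axioms fails in this way.

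Part (2) is trivial if $\ka_\V=\om$, and otherwise its last assertion follows from (1). For arbitrary $\V$ of uncountable degree, fix an equation of $\V$ that fails in $\LL_{\ka_\V}(\V)^\sg$. Let $r$ code the signature and the equational theory of $\V$. The countably many operations of an algebra can be coded by one relation, and it is a second-order condition that they satisfy all the equations coded by $r$. So some $\psi$ says that the domain carries a member of $\V$ in whose canonical extension the fixed equation fails. Then $m(\psi,r)=\ka_\V$.
\end{proof}

We will also need the usual translations between third-order and second-order logic.

\begin{lemma}\label{second}
\begin{enumerate}[\rm(1)]
\item If the smallest model of a countable second-order theory has infinite size $\ka$, then $\ka\in\Min$. If the theory is a single sentence, then $\ka\in\Min_0$.
\item For any $\psi$ and $r$ there is a countable second-order theory whose models have just the sizes $2^\ka$, where $\ka$ is an infinite cardinal satisfying $\psi$ relative to $r$. If $\psi$ is pure, the theory can be taken to be one sentence, computable from $\psi$.
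\end{enumerate}
\end{lemma}

\begin{proof}
(1): For a single sentence, quantify its vocabulary existentially. For a theory, let $r$ code the theory, and let $\cY$ code the satisfaction relation of a structure on the domain. This is a set of pairs consisting of a formula and a finite assignment of individuals and relations. The recursive clauses for satisfaction are second-order conditions on $\cY$.

(2): A second-order sentence can say that a structure consists of an infinite set together with exactly one code for each binary relation on that set. Interpret $\cY$ by a predicate of codes and assert $\chi$. To interpret $Q$, take another predicate of codes. Say that it holds only of finite relations, and use one axiom for each $n$ to say that it holds of the $n$-element relations if $n\in r$, and of none of them otherwise.
\end{proof}

\section{Invariant sets in saturated models}\label{secinv}

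Fix a $\Sigma^2_1$ sentence $\psi=\exists\cY\,\chi$ and a parameter $r$. Truth of $\psi$ is always understood relative to $r$.

Let $\sL$ have binary relation symbols $p,q,\varepsilon$ and a unary one $P$. In an $\sL$-structure $M$ put $[a]=\{x:x\eps a\}$, and call the sets $[a]$ \emph{internal}. Consider the following axioms.
\begin{enumerate}[(T1)]
\item $p$ and $q$ are total functions, and for all $x,y$ there is a $z$ with $pz=x$ and $qz=y$.
\item The empty set is internal, and so is $[a]\cup\{x\}$ for all $a$ and $x$.
\item For each $n<\om$: if $[a]$ has exactly $n$ elements, then $P(a)$ holds when $n\in r$ and fails when $n\notin r$.
\end{enumerate}
Let $T$ consist of (T1) and (T2) if $\psi$ is pure, and of (T1)--(T3) otherwise. In a model of $T$ put
\[
R_a=\{(pz,qz):z\eps a\}.
\]
Every finite set is then internal, and every finite binary relation is of the form $R_a$.

The theory $T$ has a model $N$ with domain $\om$. In it $p$ and $q$ are the projections of a pairing bijection, $x\eps a$ means that the $x$-th binary digit of $a$ is $1$, and $P$ is determined by (T3). The internal sets of $N$ are just the finite ones.

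Take new unary symbols $D$ and $Y$. We translate $\chi$ into a first-order sentence $\chi^*$ as follows. Quantifiers over individuals are relativised to $D$. Each relation variable $R$ is replaced by a new individual variable $a$, whose quantifiers are not relativised. The atom $R(x,y)$ becomes $R_a(x,y)$, and
\begin{align*}
\cY(R)\quad&\text{becomes}\quad\exists b\,\big(Y(b)\land R_b\cap D^2=R_a\cap D^2\big),\\
Qx\,\theta\quad&\text{becomes}\quad\exists c\,\big(P(c)\land\forall x(x\eps c\leftrightarrow D(x)\land\theta^*)\big).
\end{align*}
Let $\ph$ be the first-order sentence that is the conjunction of
\begin{enumerate}[($\ph$1)]
\item $D$ is included in an internal set, but is not itself internal;
\item $\forall f\,\exists e\,\forall x\in D\,\big(x\eps e\leftrightarrow\exists y(R_f(x,y)\land Z(y))\big)$, for $Z=D$ and for $Z=Y$;
\item $\chi^*$.
\end{enumerate}

For an infinite cardinal $\mu$, a \emph{$\mu$-model} is a $(2^\mu)^+$-saturated structure $M$, for some expansion of $\sL$, that satisfies $T$. So any finitely satisfiable set of formulas, in finitely many variables and with at most $2^\mu$ parameters, is realised in $M$. In particular, an infinite intersection of at most $\mu$ definable sets has more than $2^\mu$ elements. Every model of $T$, however expanded, has an elementary extension that is a $\mu$-model \cite[Chapter 5]{CK73}. `Definable' allows parameters.

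\begin{lemma}\label{small}
Let $M$ be a $\mu$-model and $D$ an infinite subset of size at most $\mu$.
\begin{enumerate}[\rm(1)]
\item Every subset of $D$ has the form $[e]\cap D$, and every binary relation on $D$ has the form $R_a\cap D^2$.
\item A subset of $D$ is internal iff it is finite.
\item For any $Y\sub M$, we have $(M,D,Y)\models\chi^*$ iff $\chi$ holds on the domain $D$ with $\cY=\{R_b\cap D^2:b\in Y\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $R\sub D^2$, the conditions $R_a(x,y)$ for $(x,y)\in R$ and $\neg R_a(x,y)$ for $(x,y)\in D^2-R$ are finitely satisfiable, so are realised by some $a$. Subsets are treated in the same way. Part (2) holds because an infinite definable set has more than $\mu$ elements. Part (3) follows by induction on formulas, using (1) for the relation quantifiers, and (2) and (T3) for $Q$.
\end{proof}

Let $\cA$ be a Boolean algebra of subsets of $M$. Two points are in the same \emph{$\cA$-class} if they belong to the same members of $\cA$. A set is \emph{$\cA$-invariant} if it is a union of $\cA$-classes. The next result is the basis of all our constructions.

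\begin{lemma}\label{dichotomy}
Let $M$ be a $\mu$-model, and $\cA$ a Boolean algebra of at most $\mu$ definable subsets of $M$. Suppose that $D$ and $Y$ are $\cA$-invariant and $(M,D,Y)\models\ph$. Then either $\psi$ holds in some infinite cardinal $\le\mu$, or both $D$ and $Y$ belong to $\cA$.
\end{lemma}

\begin{proof}
Suppose first that every class $C\sub D$ is finite. Each such $C$ is included in a finite member of $\cA$. For otherwise we could realise the conditions that $x\notin C$ and that $x$ lies in every member of $\cA$ including $C$, which is absurd. So $D$ is covered by at most $\mu$ finite sets, and $|D|\le\mu$. By ($\ph$1), $D$ is infinite. By ($\ph$3) and Lemma \ref{small}(3), $\psi$ holds in $|D|$.

Suppose instead that $D$ includes an infinite class $C$. Then $|C|>2^\mu$, while there are at most $2^\mu$ classes. For each class $K$ choose $y_K\in K$ and $x_K\in C$, with the $x_K$ all distinct. The conditions on $f$ that $R_f$ is single-valued, and that $R_f(x_K,y_K)$ for all $K$, are finitely satisfiable. Fix an $f$ realising them.

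Let $Z$ be $D$ or $Y$, and take $e$ as given by ($\ph$2) for $f$ and $Z$. Since $C\sub D$ and $R_f$ is single-valued,
\begin{equation}\label{coded}
\text{if $x\in C$ and $R_f(x,y)$, then $x\eps e$ iff $y\in Z$.}
\end{equation}
Consider the following conditions on $x,y,x',y'$:
\begin{enumerate}[(a)]
\item $x,x'\in C$, \ $R_f(x,y)$, \ $R_f(x',y')$, \ $x\eps e$, \ and not $x'\eps e$;
\item $y$ and $y'$ belong to the same members of $\cA$.
\end{enumerate}
They are expressed by at most $\mu$ formulas over $M$. They cannot be realised together, since (a) implies $y\in Z$ and $y'\notin Z$ by \eqref{coded}, and $Z$ is invariant. By saturation there is a finite $\cA_0\sub\cA$ such that, whenever (a) holds, some member of $\cA_0$ separates $y$ from $y'$.

Now if $K\sub Z$ and $K'\sub M-Z$ are classes, then $x_K,y_K,x_{K'},y_{K'}$ satisfy (a), again by \eqref{coded}. So a member of $\cA_0$ separates $K$ from $K'$. Hence $Z$ is a Boolean combination of members of $\cA_0$, and $Z\in\cA$.
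\end{proof}

Conversely, a model of $\psi$ provides invariant sets that satisfy $\ph$.

\begin{lemma}\label{witness}
Suppose $\psi$ holds in the infinite cardinal $\nu$. Let $M$ be an elementary extension of $N$ that is a $\nu$-model, and let $D\sub M$ have size $\nu$.
\begin{enumerate}[\rm(1)]
\item No pair of definable subsets of $M$ satisfies $\ph$.
\item There is a $Y\sub M$ with $(M,D,Y)\models\ph$ such that any two finite tuples that have the same type over $D$ in $M$ satisfy the same formulas in $(M,D,Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): In $N$, every definable subset of an internal set is internal. This is a first-order scheme, so it holds in $M$. Hence no definable set satisfies ($\ph$1).

(2): Let $\cY$ witness $\psi$ on the domain $D$, and put $Y=\{b:R_b\cap D^2\in\cY\}$. The three conjuncts of $\ph$ follow from Lemma \ref{small}. Whether a point belongs to $D$, or to $Y$, depends only on its type over $D$. So the relation of having the same type over $D$ preserves the atomic formulas of $(M,D,Y)$. By saturation it is a back-and-forth system on finite tuples, so it preserves all formulas.
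\end{proof}

\section{Relation algebras}\label{secra}

We write $;$ for composition, ${}\cv$ for converse and $1'$ for the identity of a relation algebra, and $\Rel(M)$ for the algebra of all binary relations on $M$. Relation algebras form a finitely axiomatised canonical variety of BAO's \cite{JT52}. A theorem of Tarski states that a relation algebra is representable if it has elements $p,q$ with
\begin{equation}\label{qra}
p\cv;p\le1',\qquad q\cv;q\le1',\qquad p\cv;q=1
\end{equation}
(\cite[Theorem 8.4(iii)]{TG87}; see also \cite{Mad78}). If such an algebra is simple, it is therefore isomorphic to a subalgebra of some $\Rel(M)$.

Add constants $p,q,\varepsilon,P$ to the signature. When $M$ is an $\sL$-structure, they are interpreted in $\Rel(M)$ in the evident way, with $P$ as $\{(x,x):P(x)\}$. The \emph{diagonal} of a relation $d$ is $\{x:(x,x)\in d\}$. The following translation is also due to Tarski \cite{TG87}.

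\begin{lemma}\label{translate}
From each sentence $\theta$ of $\sL\cup\{D,Y\}$ one can compute a term $t_\theta(d,y)$ with the following property. Let $M$ satisfy \textup{(T1)}, and let $D,Y$ be the diagonals of $d,y\in\Rel(M)$. Then $t_\theta(d,y)$ is $1'$ if $(M,D,Y)\models\theta$, and is $0$ otherwise. If $\theta$ is an $\sL$-sentence then $t_\theta$ has no variables.
\end{lemma}

\begin{proof}
Let $\theta$ use the variables $v_0,\dots,v_{n-1}$. Put $\pi_i=q;\dots;q;p$, with $i$ factors $q$. By (T1), each $\pi_i$ is a total function and each $n$-tuple is $(\pi_0z,\dots,\pi_{n-1}z)$ for some $z$. We give each subformula $\eta$ a term $t_\eta$ whose value is the set of $(z,z)$ such that this tuple satisfies $\eta$.

For an atom $S(v_i,v_j)$ take $1'\land(\pi_i;S;\pi_j\cv)$, reading equality as $1'$. Unary atoms are the case $i=j$, with $S$ one of $P,d,y$. Put $t_{\neg\eta}=1'\land-t_\eta$ and $t_{\eta\land\eta'}=t_\eta\land t_{\eta'}$. Finally, put $t_{\exists v_i\eta}=1'\land(E_i;t_\eta;1)$, where $E_i=\meet_{j\ne i}(\pi_j;\pi_j\cv)$.
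\end{proof}

The next lemma is the familiar saturation argument for the canonicity of the representable relation algebras, a result of Monk (see \cite[Chapter 3]{HH02}).

\begin{lemma}\label{embed}
Let $M$ be a $\mu$-model, and $\A$ a subalgebra of $\Rel(M)$ consisting of at most $\mu$ definable relations. Put $\tp(x,y)=\{a\in\A:(x,y)\in a\}$. Then $Z\mapsto\tp^{-1}Z$ embeds $\A^\sg$ into $\Rel(M)$.
\end{lemma}

\begin{proof}
By saturation $\tp$ maps $M^2$ onto $\A_+$, so $\tp^{-1}$ is a Boolean embedding. It fixes the members of $\A$, hence the constants, and it clearly preserves converse. If $\tp(x,z)\in Z$ and $\tp(z,y)\in Z'$, then $\tp(x,y)\in Z;Z'$. Conversely, if $\tp(x,y)\in Z;Z'$, there are $u\in Z$ and $u'\in Z'$ with $(x,y)\in a;a'$ for all $a\in u$ and $a'\in u'$. By saturation some $z$ has $\tp(x,z)=u$ and $\tp(z,y)=u'$.
\end{proof}

Let $\W(\psi,r)$ be the variety defined by the axioms of relation algebras, together with
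\begin{itemize}
\item the variable-free conditions \eqref{qra}, \ $p;1=q;1=1$, \ $P\le1'$, \ and $t_\theta=1'$ for each $\theta\in T$;
\item the equation $t_\ph(d,y)=0$.
\end{itemize}
If $\psi$ is pure, this is a finite list that can be computed from $\psi$.

\begin{theorem}\label{ra}
For any infinite $\mu$, the variety $\W=\W(\psi,r)$ is $\mu$-canonical iff $\psi$ holds in no infinite cardinal $\le\mu$.
\end{theorem}

\begin{proof}
Suppose $\A\in\W$ has $|\A|\le\mu$ and $\A^\sg\notin\W$. Only the last axiom can fail in $\A^\sg$. So there are $d,y\in\A^\sg$ and an ultrafilter $u\in t_\ph(d,y)$.

First we reduce to the case that $\A$ is simple. The set $J=\{a:1;a;1\notin u\}$ is a proper Boolean ideal closed under $a\mapsto1;a;1$, so it is the kernel of a quotient map $h\colon\A\to\A/J$. If $a\notin J$, then the complement of $1;a;1$ is an ideal element outside $u$, so lies in $J$. Thus $1;ha;1=1$, which shows that $\A/J$ is simple. As $u$ is disjoint from $J$, it is $h^{-1}v$ for some ultrafilter $v$. Then $v\in t_\ph(h^\sg d,h^\sg y)$. So we may replace $\A$ by $\A/J$.

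By Tarski's theorem we can now take $\A$ to be a subalgebra of some $\Rel(M)$. The variable-free axioms make $M$ a model of $T$. Expand $M$ by all the relations in $\A$ and pass to a saturated elementary extension. The corresponding relations on the extension form a copy of $\A$, so we may assume that $M$ is a $\mu$-model in which the members of $\A$ are definable.

Let $\cA$ be the Boolean algebra of diagonals of members of $\A$. The diagonals $D$ and $Y$ of $\tp^{-1}d$ and $\tp^{-1}y$ are $\cA$-invariant. By Lemmas \ref{embed} and \ref{translate}, $(M,D,Y)\models\ph$. If $D$ and $Y$ were the diagonals of some $a,b\in\A$, we would have $t_\ph(a,b)=1'\ne0$, contrary to $\A\in\W$. So by Lemma \ref{dichotomy}, $\psi$ holds in an infinite cardinal $\le\mu$.

For the converse, suppose $\psi$ holds in an infinite $\nu\le\mu$, and take $M,D,Y$ from Lemma \ref{witness}. Let $\A$ be the algebra of binary relations definable in the $\sL$-structure $M$ with parameters from $D$. Then $|\A|\le\nu$, and $\A\in\W$ by Lemmas \ref{witness}(1) and \ref{translate}. By Lemma \ref{witness}(2), the relations $\{(x,x):x\in D\}$ and $\{(x,x):x\in Y\}$ are unions of fibres of $\tp$. So they are the images of some $d,y\in\A^\sg$ under the embedding of Lemma \ref{embed}. Since $(M,D,Y)\models\ph$, we get $t_\ph(d,y)\ne0$. Hence $\A^\sg\notin\W$.
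\end{proof}

\section{Reduction to one modality}

Simulations of several operators by a single unary one go back to Thomason \cite{Tho74}, and were developed by Kracht and Wolter \cite{KW99} and by Goguadze, Piazza and Venema \cite{GPV03}. We need only a simple version, but one that keeps track of cardinality.

\begin{theorem}\label{simulate}
For every variety $\W$ of BAO's of finite signature there is a variety $\V$ of modal algebras such that, for all infinite $\mu$, $\V$ is $\mu$-canonical iff $\W$ is. From a finite axiomatisation of $\W$ one can compute a finite axiomatisation of $\V$.
\end{theorem}

\begin{proof}
Let the operators be $f_1,\dots,f_m$, of arities $n_1,\dots,n_m$. Define variable-free modal terms by
\[
\gamma_0=\Box0,\qquad\gamma_{k+1}=\Diamond\gamma_k\land\Box\gamma_k,\qquad s_k=\Diamond\gamma_0\land\Diamond\gamma_k,
\]
and put
\[
g_j(z_1,\dots,z_{n_j})=s_1\land\Diamond\Big(s_{1+j}\land\meet_{1\le i\le n_j}\Diamond\big(s_{1+m+i}\land\Diamond(s_1\land z_i)\big)\Big).
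\]
For a modal algebra $\A$, let $\A^\circ$ be the Boolean algebra of elements below $s_1$, with $f_j$ interpreted by $g_j$. This is a BAO. The interval below $s_1$ in $\A^\sg$ is a canonical extension of the one in $\A$. Each $g_j$ is composed from $\land$, $\Diamond$ and constants, and canonical extension commutes with composition of operators \cite[Section 2]{JT51}. Hence
\begin{equation}\label{commute}
(\A^\sg)^\circ\cong(\A^\circ)^\sg.
\end{equation}
Let $\V=\{\A:\A^\circ\in\W\}$. It is axiomatised by the axioms of $\W$, with $g_j$ in place of $f_j$ and with variables and Boolean operations relativised to $s_1$. By \eqref{commute}, $\V$ is $\mu$-canonical if $\W$ is. The converse also follows from \eqref{commute} once we show that each $\B\in\W$ is $\A^\circ$ for some $\A$ with $|\A|\le|\B|+\aleph_0$.

Write $\B_+=(X,R_1,\dots,R_m)$. Form a frame with points of the following sorts:
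\begin{itemize}
\item the members of $X$, of sort $1$;
\item points $(j,t)$ for $t\in R_j$, of sort $1+j$;
\item points $(j,t,i)$ for $t\in R_j$ and $1\le i\le n_j$, of sort $1+m+i$.
\end{itemize}
Add markers $c_0,\dots,c_K$, where $K=1+m+\max_jn_j$. Each $c_{k+1}$ sees $c_k$, and each point of sort $k$ sees $c_0$ and $c_k$. The only other edges are
\[
x\to(j,t)\to(j,t,i)\to y_i\qquad\text{for }t=(x,y_1,\dots,y_{n_j})\in R_j.
\]
By induction $\gamma_k$ defines $\{c_k\}$. So for $1\le k\le K$ the term $s_k$ defines the points of sort $k$, and $g_j$ acts on subsets of $X$ as the operator determined by $R_j$.

A \emph{box} in $R_j$ is a set $R_j\cap(X\times b_1\times\dots\times b_{n_j})$ with all $b_i\in\B$. Let $\A$ consist of the sets $Z$ of points such that
\begin{itemize}
\item $Z\cap X\in\B$;
\item for each $j$, the set $\{t:(j,t)\in Z\}$ is a finite union of boxes;
\item for each $j$ and $i$ there is a $b\in\B$ such that $(j,t,i)\in Z$ iff $y_i\in b$.
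\end{itemize}
This collection is closed under the Boolean operations. For $\Diamond$, note that the projection of a box to its first coordinate is $f_j(b_1,\dots,b_{n_j})\in\B$, that a condition $y_i\in b$ defines a box, and that a marker contributes only whole sorts and markers. So $\A$ is a modal algebra of the required size, and $\A^\circ=\B$.
\end{proof}

\section{Closure algebras and Heyting algebras}

Lemma \ref{dichotomy} can also be applied in locally finite varieties, where the algebras cannot be closed under first-order definitions. The remedy is to give each subformula of $\ph$ its own variable.

Write $\ph$ using $\neg,\land,\exists$ and the variables $v_0,\dots,v_{n-1}$, with $n\ge3$. By using equality we may assume that $D$ and $Y$ occur only in the atoms $D(v_0)$ and $Y(v_0)$. Let $\Theta$ be the finite set of atomic $\sL$-formulas in these variables, equalities included, and let $\Pi=\Theta\cup\{l_0,\dots,l_{n-1}\}$, where the $l_i$ are new. Fix the edge set $G$ of a graph on $\Pi$ that has no nontrivial automorphism. For example, take a tree formed from three paths of different positive lengths that start at a common vertex.

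For $M\models T$ define a poset $F(M)$ with the following points.
\begin{itemize}
\item The members of $\Pi$, called \emph{markers}, are the maximal points.
\item Each \emph{edge} in $G$ lies below its two endpoints.
\item Each \emph{tuple} $\vec x\in M^n$ lies below the members of $\Theta$ that it satisfies.
\item For $i<n$, an \emph{$i$-line} is a set of tuples obtained by fixing all coordinates except the $i$-th. It lies below its tuples and below all of $\Theta\cup\{l_i\}$.
\item A \emph{root} lies below everything.
\end{itemize}
The \emph{tag} of a point is the set of markers above or equal to it. Markers have tags of size $1$, and edges have tags of size $2$. The tag of a tuple is a subset of $\Theta$ of size at least $3$, since it contains the formulas $v_i=v_i$. An $i$-line has tag $\Theta\cup\{l_i\}$, and the root has tag $\Pi$. So the tag of a point determines its kind.

The poset $F(M)$ is a finite disjoint union of powers of $M$, with an order definable in $M$. A subset of $F(M)$ thus amounts to finitely many relations on $M$, and we call it definable if they are. Also the construction $F$ commutes with ultraproducts. By result (1) of the introduction, the algebras $F(M)^+$ with $M\models T$ generate a canonical variety $\U_0$ of closure algebras. Since chains in $F(M)$ have at most four points, $\U_0$ consists of Grzegorczyk algebras and is locally finite \cite[Section 12.4]{CZ97}.

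Take variables $m_\pi$ for $\pi\in\Pi$, and $z_\eta$ for the subformulas $\eta$ of $\ph$. For $S\sub\Pi$ put
\[
\tau_S=\meet_{\pi\in S}\Diamond\Box m_\pi\land\meet_{\pi\in\Pi-S}-\Diamond\Box m_\pi.
\]
Let $\mathit{tup}$ be the join of the $\tau_S$ with $S\sub\Theta$ and $|S|\ge3$, and let $\mathit{lin}_i=\tau_{\Theta\cup\{l_i\}}$. Write $\Box_t a$ for $\Box(\mathit{tup}\to a)$ and $\Diamond_t a$ for $\Diamond(\mathit{tup}\land a)$. Let $\delta$ be the meet of the following terms, so far as the formulas involved are subformulas of $\ph$:
\begin{enumerate}[(a)]
\item $\Diamond\tau_S$, whenever $S$ is a singleton or an edge of $G$;
\item $\Box_t(z_\alpha\leftrightarrow\Diamond\Box m_\alpha)$, for $\alpha\in\Theta$;
\item $\Box\big(\mathit{lin}_i\to\Box_tz_\eta\lor\Box_t{-z_\eta}\big)$, for $i\ne0$ and $\eta\in\{D(v_0),Y(v_0)\}$;
\item $\Box_t(z_{\neg\eta}\leftrightarrow-z_\eta)$ and $\Box_t(z_{\eta\land\eta'}\leftrightarrow z_\eta\land z_{\eta'})$;
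\item $\Box\big(\mathit{lin}_i\to(\Diamond_tz_\eta\land\Box_tz_{\exists v_i\eta})\lor(-\Diamond_tz_\eta\land\Box_t{-z_{\exists v_i\eta}})\big)$;
\item $\Box_tz_\ph$.
\end{enumerate}

\begin{lemma}\label{delta}
An assignment in $F(M)^+$ gives $\delta\ne0$ iff $m_\pi\cap\Pi=\{\pi\}$ for all $\pi$, and there are $D,Y\sub M$ with $(M,D,Y)\models\ph$ such that
\[
z_\eta\cap M^n=\{\vec x:(M,D,Y)\models\eta[\vec x]\}\quad\text{for all }\eta.
\]
In that case $\delta$ contains only the root, and $\tau_S$ is the set of points with tag $S$.
\end{lemma}

\begin{proof}
A point is in $\Diamond\Box m_\pi$ iff its tag meets $m_\pi$. Let $w\in\delta$. By (a), for each $\pi$ there is a marker $g(\pi)$ above $w$ that belongs to $m_\pi$ and to no other $m_{\pi'}$. Then $g$ is a permutation of $\Pi$, so $w$ is the root, and $\tau_S$ is the set of points with tag $g[S]$. By (a) again, $g$ maps each edge to a two-element tag, hence to an edge. So $g$ is an automorphism of the graph, and is the identity.

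It follows that $\mathit{tup}$ defines the tuples and $\mathit{lin}_i$ the $i$-lines. By (c), membership of a tuple in $z_{D(v_0)}$ or $z_{Y(v_0)}$ depends only on its coordinate $x_0$. This defines $D$ and $Y$. Terms (b), (d) and (e) express the recursive clauses for satisfaction, and (f) says that $\ph$ is true. The converse follows from the same reading of the terms.
\end{proof}

We record two consequences of saturation. Let $M$ be a $\mu$-model, $\LL$ a closure algebra of size at most $\mu$, and $h\colon\LL\to F(M)^+$ a homomorphism whose values are definable. Put $\tp(w)=\{c:w\in h(c)\}$, and call a subset of $F(M)$ \emph{$h$-invariant} if it is a union of fibres of $\tp$.
\begin{enumerate}[(S1)]
\item The map $\tp^{-1}$ is a homomorphism from $\LL^\sg$ onto the algebra of $h$-invariant sets.
\item Every definable $h$-invariant set belongs to $h[\LL]$.
\end{enumerate}
The first is Fine's observation that $\tp\colon F(M)\to\LL_+$ is a bounded morphism. For the back condition, if $\tp(w)$ sees $v$, then the conditions $w\le w'$ and $w'\in h(c)$ for $c\in v$ are finitely satisfiable. For (S2), let $Z$ be definable and invariant. The conditions $w\in Z$, $w'\notin Z$ and $\tp(w)=\tp(w')$ are not realised. So finitely many sets $h(c)$ suffice to separate each point of $Z$ from each point outside it.

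Let $\U(\psi,r)$ be the subvariety of $\U_0$ defined by $\delta=0$.

\begin{theorem}\label{closure}
For any infinite $\mu$, the variety $\U=\U(\psi,r)$ is $\mu$-canonical iff $\psi$ holds in no infinite cardinal $\le\mu$.
\end{theorem}

\begin{proof}
Suppose $\A\in\U$ has $|\A|\le\mu$ and $\A^\sg\notin\U$. As $\U_0$ is canonical, some ultrafilter $u$ of $\A$ belongs to $\delta$ under an assignment in $\A^\sg$. Take a surjection $g$ from $\LL=\LL_\mu(\U_0)$ onto $\A$. Lifting the assignment along the surjection $g^\sg$ gives an assignment in $\LL^\sg$ under which $u'=g^{-1}u$ belongs to $\delta$.

Each $c\in u'$ is a nonzero element of the free algebra. So there are $M_c\models T$, a homomorphism $h_c\colon\LL\to F(M_c)^+$ and a point $w_c\in h_c(c)$. Form the ultraproduct of these by an ultrafilter on $u'$ that contains all the sets $\{c'\in u':c'\le c\}$, and then take a saturated elementary extension. This gives a $\mu$-model $M$, a homomorphism $h\colon\LL\to F(M)^+$ with definable values, and a point $w$ with $\tp(w)=u'$.

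By (S1) there is an assignment of $h$-invariant sets under which $w\in\delta$. Lemma \ref{delta} shows that $w$ is the root, and provides $D$ and $Y$ with $(M,D,Y)\models\ph$. If $g(c)=0$ then $\Diamond c\notin u'$, so $w\notin\Diamond h(c)$, and so $h(c)$ is empty. Thus $h[\LL]$ is a homomorphic image of $\A$, and belongs to $\U$.

Let $\cA$ consist of the sets $\{x:(x,\dots,x)\in h(c)\}$ for $c\in\LL$. Since $x\in D$ iff $(x,\dots,x)\in z_{D(v_0)}$, the set $D$ is $\cA$-invariant, and likewise so is $Y$. Suppose that $D,Y\in\cA$. Then the sets $z_\eta\cap M^n$ and $\{\pi\}$ are definable. They are also $h$-invariant, being the values of $z_\eta\land\mathit{tup}$ and $\tau_{\{\pi\}}$. By (S2) they belong to $h[\LL]$. Assigning them to $z_\eta$ and $m_\pi$ gives $\delta\ne0$ in $h[\LL]$, by Lemma \ref{delta}. This is a contradiction. So by Lemma \ref{dichotomy}, $\psi$ holds in an infinite cardinal $\le\mu$.

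For the converse, suppose $\psi$ holds in an infinite $\nu\le\mu$, and take $M,D,Y$ from Lemma \ref{witness}. Let $\A$ be the algebra of subsets of $F(M)$ that are $\sL$-definable with parameters from $D$. Then $|\A|\le\nu$, and $\A\in\U$ by Lemmas \ref{witness}(1) and \ref{delta}. Let $h$ be the inclusion of $\A$ in $F(M)^+$. The sets $m_\pi=\{\pi\}$ and $z_\eta=\{\vec x:(M,D,Y)\models\eta[\vec x]\}$ are $h$-invariant by Lemma \ref{witness}(2), and they give $\delta\ne0$. By (S1), $\A^\sg\notin\U$.
\end{proof}

\begin{corollary}\label{heyting}
There is a locally finite variety of Heyting algebras that, for each infinite $\mu$, is $\mu$-canonical iff $\psi$ holds in no infinite cardinal $\le\mu$.
\end{corollary}

\begin{proof}
Let $O(\A)$ be the Heyting algebra of elements $a=\Box a$ of a closure algebra $\A$. By the Blok--Esakia theorem \cite[Section 9.6]{CZ97}, the algebras $O(\A)$ with $\A\in\U$ form a variety $O(\U)$, and a Grzegorczyk algebra $\B$ belongs to $\U$ iff $O(\B)\in O(\U)$. Each $H\in O(\U)$ is $O(\A)$ for some $\A\in\U$ that is generated by $H$ as a Boolean algebra. Hence $|\A|\le|H|+\aleph_0$, and $O(\U)$ is locally finite because $\U$ is.

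The map $u\mapsto u\cap O(\A)$ sends $\A_+$ onto the prime filters of $O(\A)$, and $u$ sees $v$ iff $u\cap O(\A)\sub v$. So $O(\A^\sg)\cong O(\A)^\sg$. For $\A\in\U$, the algebra $\A^\sg$ lies in $\U_0$ and so is a Grzegorczyk algebra. Therefore $\A^\sg\in\U$ iff $O(\A)^\sg\in O(\U)$. Now apply Theorem \ref{closure}.
\end{proof}

\section{The Hanf number for canonicity}

We can now describe all degrees.

\begin{theorem}\label{main}
\begin{enumerate}[\rm(1)]
\item The degrees of varieties of lattice-based algebras of countable signature are exactly the finite cardinals and the members of $\Min$. Each is the degree of a variety of modal algebras.
\item The degrees of finitely axiomatisable varieties of finite signature are exactly the finite cardinals and the members of $\Min_0$. Each is the degree of a finitely axiomatisable variety of modal algebras.
\item The degrees of locally finite varieties of closure algebras are exactly the members of $\Min$. The same is true for Heyting algebras.
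\end{enumerate}
\end{theorem}

\begin{proof}
No other degrees occur, by Theorem \ref{upper} and the fact that a locally finite variety cannot have finite degree. Finite degrees are realised in Theorem \ref{finite}, and $\om$ by S4.3Grz. If $m(\psi,r)$ is uncountable, then by Theorems \ref{ra} and \ref{simulate} it is the degree of a variety of modal algebras, which is finitely axiomatisable when $\psi$ is pure. Part (3) follows from Theorem \ref{closure} and Corollary \ref{heyting}.
\end{proof}

Taking $\psi$ to say that the domain is uncountable answers Fine's second question.

\begin{corollary}
There is a finitely axiomatisable normal modal logic that is valid in its canonical frame over $\aleph_0$ variables, but not in its canonical frame over $\aleph_1$ variables. There are also a locally tabular extension of \textup{S4} and a locally tabular superintuitionistic logic with these two properties. \qed
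\end{corollary}

The \emph{L\"owenheim number} $\ell$ of second-order logic is the supremum of the sizes of the smallest models of satisfiable second-order sentences (see \cite{Vaa25}). Let $\ell_\om$ be the corresponding supremum for satisfiable countable theories.

\begin{theorem}\label{hanf}
Any collection $\Om$ of nontrivial varieties of lattice-based algebras of a countable signature has $\ka_\Om\le\ell_\om$. Equality holds when $\Om$ consists of all nontrivial varieties of modal algebras, or of closure algebras, or of Heyting algebras. For the finitely axiomatisable varieties of modal algebras, $\ka_\Om=\ell$. In none of these four cases is $\ka_\Om$ the degree of a member of $\Om$.
\end{theorem}

\begin{proof}
Lemma \ref{second}(1) gives $\ell_\om\le\sup\Min$. If $\ka\in\Min$, then by Lemma \ref{second}(2) the cardinal $2^\ka$ is the size of the smallest model of a countable theory, so $\ka<2^\ka\le\ell_\om$. Hence $\sup\Min=\ell_\om\notin\Min$. In the same way $\sup\Min_0=\ell\notin\Min_0$. Now apply Theorem \ref{main}.
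\end{proof}

So these Hanf numbers exceed the least measurable cardinal, if there is one. They lie below any supercompact cardinal, by Magidor's theorem that each structure for a countable vocabulary has a second-order elementary substructure smaller than such a cardinal \cite{Mag71}.

Theorem 4.5 of \cite{Gol18} shows that canonicity of a variety of modal algebras can also be tested on the direct power $\LL_\om(\V)^{\ka_\Om}$. The exponent there is optimal when $\Om$ is the collection of all nontrivial such varieties. Indeed Lemma \ref{second} shows that $\Min$ is closed under $\ka\mapsto2^\ka$. So for each infinite $\nu<\ell_\om$ there is a $\V$ of degree greater than $2^\nu$. It is not canonical, but it contains the canonical extension of $\LL_\om(\V)^\nu$.

\section{Elementary generation}

For a modal equation $e$, let $\V_e$ be the variety of modal algebras satisfying $e$. Any finite set of modal equations is effectively equivalent to a single one. Let $\mathsf{Can}$ be the set of $e$ for which $\V_e$ is canonical. Undecidability results for properties of this kind are surveyed in \cite[Chapter 17]{CZ97}. Our constructions give the exact complexity.

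\begin{theorem}\label{complexity}
$\mathsf{Can}$ is many-one equivalent to the set of valid second-order sentences.
\end{theorem}

\begin{proof}
Given a second-order sentence $\theta$, let the pure sentence $\psi$ say that some non-empty subset of the domain carries a structure falsifying $\theta$. Then $\theta$ is valid iff $\psi$ holds in no infinite cardinal. By Theorems \ref{ra} and \ref{simulate} we can compute an $e$ for which this is equivalent to $e\in\mathsf{Can}$. Conversely, Theorem \ref{upper}(1) and Lemma \ref{second}(2) compute from $e$ a second-order sentence that is unsatisfiable iff $e\in\mathsf{Can}$.
\end{proof}

This settles the problem of \cite{GHV04} mentioned in the introduction.

\begin{theorem}\label{nonelem}
There is a finitely axiomatisable canonical variety of modal algebras that is not generated by the complex algebras of any ultraproducts-closed class of frames.
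\end{theorem}

\begin{proof}
Let $\mathsf{El}$ be the set of $e$ for which $\V_e$ is generated by such a class. Then $\mathsf{El}\sub\mathsf{Can}$ by result (1) of the introduction. The generating class can always be taken to be elementary (\cite[Section 2]{Gol16}; compare \cite[Theorem 7.3]{Gol18}).

Let $e^*$ be the standard translation of $e$, a first-order sentence with a unary predicate for each variable of $e$. A frame validates $e$ iff all its expansions satisfy $e^*$. We claim that $e\in\mathsf{El}$ iff there is a first-order sentence $\tau$ in the language of frames such that
\begin{enumerate}[(a)]
\item $\tau\vdash e^*$; and
\item for every modal equation $e_1$, if $\tau\vdash e_1^*$ then $e_1$ is derivable from $e$ and the axioms of modal algebras.
\end{enumerate}
If (a) and (b) hold, then the models of $\tau$ validate just the equations of $\V_e$, so they generate it. Conversely, suppose that the models of a theory $\Gamma$ generate $\V_e$. Then $\Gamma\vdash e^*$, so (a) holds for a conjunction $\tau$ of finitely many members of $\Gamma$. (This use of compactness also appears in \cite{Tak26}.) If $\tau\vdash e_1^*$, then all models of $\Gamma$ validate $e_1$, so $e_1$ holds in $\V_e$. That gives (b).

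The claim shows that $\mathsf{El}$ is a $\Sigma^0_3$ set. But true first-order arithmetic reduces to second-order validity, so $\mathsf{Can}$ is not arithmetical, by Theorem \ref{complexity}. Hence some $e$ belongs to $\mathsf{Can}$ and not to $\mathsf{El}$.
\end{proof}

Several questions remain. The proof of Theorem \ref{nonelem} does not display an equation, and a short explicit one would be of interest. Our finitely axiomatisable varieties of uncountable degree are not transitive, while those of Section 7 are not claimed to be finitely axiomatisable. We do not know whether both properties can be had together. Finally, all our examples rely on operations beyond meet and join. It remains to find the degrees of varieties of pure lattices, and to decide whether every canonical variety of lattices is generated by the stable set lattices of an ultraproducts-closed class of polarities.

\end{document}
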